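# Doublings, fiber sums, and double covers of Lefschetz pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two Lefschetz pencils with the same numerical invariants become isomorphic after a single fiber sum with any universal Lefschetz fibration, once their degrees have been doubled sufficiently often. Consequently, two closed symplectic 4-manifolds with the same value of $e+\sigma$ become diffeomorphic after blow-ups and one fiber sum with a rational surface. We then prove that two simply connected pencils with the same numerical invariants, subject to a primitivity condition, have diffeomorphic double covers branched along high multiples of their fibers. This applies in particular to polarized projective surfaces.

## 1. Introduction

Auroux [3] classified Lefschetz fibrations of genus two over the sphere up to fiber sums with a fibration on a rational surface. For higher genus he proved in [4] that two fibrations with the same numerical invariants, and with sections of the same square, become isomorphic after fiber sums with sufficiently many copies of a universal fibration. He deduced that integral symplectic 4-manifolds with the same $(c_1^2,c_2,c_1\cdot[\omega],[\omega]^2)$ become symplectomorphic after sufficiently many blow-ups and fiber sums. Endo, Hasegawa, Kamada, and Tanaka [12] used charts to obtain a stable classification which needs no sections and allows any base and any universal summand. In these theorems the number of summands depends on the monodromies. In [12] it is taken larger than the number of edges of a chart.

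A Lefschetz pencil can also be stabilized without changing the underlying manifold, by doubling its degree. This operation was studied by Smith [21] and by Auroux and Katzarkov [5], and Baykur [7] combined it with blow-ups at base points. A symplectic 4-manifold has pencils of all large degrees (Donaldson [11]), so for the study of the manifold one is free to double as often as one likes.

In this paper we prove that **one fiber sum is enough in high degree** (Theorem 4.2). The summand can be any universal fibration, or a fibration on a rational surface. It follows that any two closed symplectic 4-manifolds with the same $e+\sigma$ become diffeomorphic after blow-ups and one fiber sum with a rational surface (Corollary 4.8). The condition on $e+\sigma$ is necessary, and the one sum cannot be omitted, since blow-ups do not even change the fundamental group.

For simply connected manifolds the pencil can serve as its own summand. This gives our second main result (Theorem 4.5), which involves neither blow-ups nor an auxiliary manifold. For projective surfaces it says the following. Let $X$ be simply connected and let $L$ be a very ample class such that $K_X$ and $L$ are part of a basis of $H^2(X;\mathbb Z)$. Given two such pairs with the same $(K^2,c_2,K\cdot L,L^2)$, **their double covers branched along smooth curves in $|2^kL|$ are diffeomorphic for all large $k$**. The closest earlier results we know are the diffeomorphisms between particular families of abelian covers found by Manetti [19] and by Catanese and Wajnryb [9].

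Section 2 describes degree doubling and locates one of the new vanishing cycles. In Section 3 we show that repeated doubling contains every sequence of Hopf stabilizations, and we prove two properties of such sequences. The main theorems are proved in Section 4. Section 5 contains comments and open problems.

## 2. Degree doubling of Lefschetz pencils

In this section we fix our conventions and derive the properties of doubling that we need.

### 2.1 Lefschetz pencils and their monodromies

Surfaces are compact, connected, and oriented. The mapping class group $\mathcal M(Y)$ fixes $\partial Y$ pointwise and acts on the left. We write $t_c$ for the right-handed Dehn twist along $c$, and $t_{\partial Y}$ for the product of the boundary twists. If $Y$ has genus at least two, then $\mathcal M(Y)$ is generated by finitely many twists along non-separating curves [14, Chapter 4]. A *non-separating system* is a family of disjoint simple closed curves with connected complement. Any two such systems of the same size are related by an element of $\mathcal M(Y)$.

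A *word* is a finite sequence of right-handed Dehn twists. A *subword* is a subsequence, not necessarily consecutive. Hurwitz equivalence $\sim$ is generated by the moves $(s,t)\mapsto(sts^{-1},s)$ on adjacent letters. The word $\varphi(A)$ is obtained from $A$ by replacing each $t_c$ with $t_{\varphi(c)}$. The following facts are standard (compare [4, Lemma 6]).

**Lemma 2.1.**

1. *If $B$ is a subword of $A$, then $A\sim B\cdot R$ for some word $R$.*
2. *If the product of $A$ commutes with every letter of $B$, then $A\cdot B\sim B\cdot A$.*
3. *If the product of $A$ commutes with a twist $t$, then $A\cdot t\sim t^{\pm1}(A)\cdot t$.*
4. *If $H$ has trivial product and $\varphi$ lies in the group generated by its letters, then $\varphi(H)\sim H$.*

*Proof.* For (1), move the letters of $B$ to the left, conjugating the letters they pass. For (2), move them to the left while keeping $A$ unchanged. For (3), we have $A\cdot t\sim t\cdot A\sim t(A)\cdot t$, and the same holds with $t^{-1}(A)$ in place of $A$. If $t$ is a letter of $H$, then $H\sim t\cdot R\sim R\cdot t\sim t(R\cdot t)\sim t(H)$, which gives (4). ∎

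All Lefschetz fibrations in this paper are chiral and have base $S^2$. We allow several critical points on a fiber, since a small perturbation separates them. In genus at least two, fibrations with Hurwitz equivalent monodromy words are isomorphic [20].

**Definition 2.2.** A *pencil of type $(g,b)$* on a closed oriented 4-manifold $X$ is a Lefschetz pencil $f$ of genus $g\ge2$ with $b\ge2$ base points, such that every irreducible component of every fiber contains a base point. Blowing up all base points gives a Lefschetz fibration $\hat f\colon\hat X\to S^2$.

We recall the usual description of a pencil (see [16, Chapter 8] and [5]). Let $Y$ be a surface of genus $g$ with $b$ boundary components. The monodromy of $f$ is a word $F$ in $\mathcal M(Y)$ with product $t_{\partial Y}$, whose curves are non-zero in $H_1(Y)$. For $\varphi\in\mathcal M(Y)$, the word $\varphi(F)$ describes the same pencil.

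The Lefschetz fibration $X_F$ over the unit disk with fiber $Y$ and monodromy $F$ is called the *core*. It is the complement in $X$ of a tubular neighborhood of a smooth fiber $D$. That neighborhood, together with the restriction of $f$ to it, depends only on $(g,b)$. We denote by $c_1$ the first Chern class of an almost complex structure for which the fibers are complex.

Let $D\subset X$ be any closed connected oriented surface with $D\cdot D>0$. Its *double* is obtained by taking a push-off which meets $D$ positively and transversely, and smoothing the intersection points. The double is well defined up to isotopy. Indeed, normal sections with given positive zeros are classified by $H^1(D;\mathbb Z)$, and moving a zero around a loop changes the class by the dual of that loop.

We write $D^{(k)}$ for the $k$-th iterated double. If $D$ is a smooth member of a very ample system $|L|$, then $D^{(k)}$ is isotopic to a smooth member of $|2^kL|$.

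### 2.2 Degree doubling

The next construction is that of [5, 21]. We include a proof in order to establish property (ii) in the form we use.

**Proposition 2.3.** *For each type $(g,b)$ there are a surface $Y^+\supset Y$, of genus $2g+b-1$ with $4b$ boundary components, and a word $U$ in $\mathcal M(Y^+)$ with the following properties. If $F$ describes a pencil $f$ of type $(g,b)$ on $X$, then $F\cdot U$ describes a pencil $f^+$ on $X$. Its fiber is the double of the fiber of $f$, and it has the same $c_1$. Moreover:*

*(i) $Y$ lies in the interior of $Y^+$, and $Y^+\setminus Y$ is connected;*

*(ii) some letter of $U$ is the twist along a curve which crosses $\partial Y$ at exactly two points, lying on different components;*

*(iii) all vanishing cycles of $f^+$ are non-separating in the closed fiber.*

*Proof.* Choose a holomorphic covering $\pi\colon\Sigma_g\to\mathbb{CP}^1$ of degree $b$ with simple branch values $[1:\lambda_i]$. We take $\lambda_1=1$, and the other $\lambda_i$ non-real of modulus less than one. Let $[x:y:z]$ be coordinates on $\mathbb{CP}^2$. We also use $x,y$ as affine coordinates on $\{z=1\}$.

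Pulling $\pi$ back by the projection from $[0:0:1]$ gives a covering
$$q\colon C\to\mathbb{CP}^2\setminus\{[0:0:1]\},$$
branched along the lines $L_i=\{y=\lambda_ix\}$. Here $C$ is a line bundle of degree $b$ over $\Sigma_g$. Put
$$\Delta=\{|x|\le1,\ |y|\le2\},\qquad V=q^{-1}(\mathbb{CP}^2\setminus\operatorname{Int}\Delta).$$
The function $x/z$ on $V$ has $b$ base points, lying over $[0:1:0]$, and has no critical points. It is the standard model for the complement of a core. Thus $X=X_F\cup V$, with $Y=q^{-1}\{x=1,\ |y|\le2\}$.

Let $\chi\colon\mathbb{CP}^2\to[0,1]$ be a smooth function which vanishes near $\Delta$ and equals $1$ outside $K=\{|x|\le3/2,\ |y|\le3\}$. Fix a small $\varepsilon>0$ and then a much smaller $\kappa>0$. Define $f^+=f$ on $X_F$, and
$$f^+=\frac{xz-\varepsilon\chi y^2}{z^2+\kappa\chi x^2}\qquad\text{on }V.$$

We first check that $f^+$ is a pencil. Over $K\setminus\operatorname{Int}\Delta$ it is $C^1$-close to $x$, so it has no critical points there and has modulus less than $2$. Outside $K$ it is the pull-back of a pencil of conics.

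This pencil of conics has four distinct base points. They are close to $[1:0:0]$ and hence lie off the $L_i$. Its singular members occur at $t=\infty$ and $t=\pm1/(2\sqrt\kappa)$. They are line pairs whose nodes $[0:1:0]$ and $[1:0:\pm\sqrt\kappa]$ also lie off the $L_i$.

The remaining critical points come from conics tangent to some $L_i$, which occur when
$$4t(\varepsilon\lambda_i^2+\kappa t)=1. \tag{1}$$
At a tangency the function has the local form $t+u^2+v$ with $L_i=\{v=0\}$. Its pull-back at the ramification point is $t+u^2+w^2$. Hence $f^+$ is a Lefschetz pencil with $4b$ base points, and all its new critical values have modulus greater than $2$. The class $c_1$ is unchanged, because $f^+$ is holomorphic outside $K$ and close to $f$ elsewhere.

The fiber over $t=1$ is the smoothing of the union of the fibers of $f$ over $1$ and $\infty$. This gives its genus, its isotopy class, and (i). Take vanishing paths from $t=1$ consisting of the old paths in the unit disk, followed by paths outside the disk. The part of $f^+$ over the exterior of the disk lies in $V$. The monodromy is therefore $F\cdot U$, with $U$ independent of $F$.

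We next prove (iii). By (i), $H_1(Y)$ injects into the homology of the closed fiber, so the curves of $F$ are non-separating. A new singular fiber is a double cover of $\Sigma_g$ under $C\to\Sigma_g$. It is either irreducible, or the union of two sections of $C$ meeting in $b\ge2$ points. In neither case does a single node separate it.

Finally we prove (ii). Let $t_1$ be the positive solution of (1) for $i=1$; it is close to $1/(4\varepsilon)$. The interval $[1,t_1)$ contains no critical value, so we may take $[1,t_1]$ as one of the vanishing paths.

In the real $(x,y)$-plane, the line $y=x$ and the level curve $f^+=1$ bound a bigon $R$. For $\kappa=0$ it is $\{1+\varepsilon\chi y^2\le x\le y\}$, and it persists for small $\kappa$. It is swept out by level arcs which shrink to the point of tangency as $t\to t_1$, and it misses every $L_i$ with $i>1$. The two sheets of $q$ over $R$ which meet along $L_1$ therefore form the Lefschetz thimble.

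So the vanishing cycle consists of two lifts of the arc $R\cap\{f^+=1\}$. This arc starts at $(1,1)$ and crosses the circle $\{x=1,\ |y|=2\}$ once. Each component of $\partial Y$ maps bijectively onto that circle, so the two lifts cross different components. ∎

**Definition 2.4.** A *doubling* replaces $f$ by $f^+$ and then blows up some base points, leaving at least two. It is *full* if no point is blown up.

A sequence of $k$ doublings gives surfaces
$$Y=Y_0\subset Y_1\subset\dots\subset Y_k\subset\Sigma,$$
where $\Sigma$ is the final closed fiber. It also gives words $U_j$ in $\mathcal M(Y_j)$ with product $t_{\partial Y_{j-1}}^{-1}t_{\partial Y_j}$. The same sequence can be applied to every pencil $f$ of type $(g,b)$. It produces a pencil $f_k$ with monodromy $F\cdot U_1\cdots U_k$.

Before each doubling we may conjugate the entire monodromy word. Hence replacing each $U_j$ by $\varphi_j(U_j)$, with $\varphi_j\in\mathcal M(Y_{j-1})$, gives another sequence of doublings. We call it a *twisting* of the first. Partial conjugations which preserve the total space are also exploited by Lee and Serván [17].

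## 3. Hopf stabilizations

In this section we relate doublings to Hopf stabilizations, and then show what can be achieved by the latter.

### 3.1 Hopf stabilizations inside a sequence of doublings

**Definition 3.1.** Let $\alpha$ be a properly embedded arc in a surface $S$. To *stabilize along $\alpha$* is to attach an oriented 1-handle at the endpoints of $\alpha$, and to record the twist along the union of $\alpha$ and the core of the handle. A *stabilization $(S,T)$ of $Y$* is the result of finitely many such steps, where $T$ is the word of recorded twists.

**Proposition 3.2.** *Let $(S,T)$ be a stabilization of $Y_0$ of length $r$. Every sequence of $k\ge r+1$ doublings has a twisting for which the inclusion $Y_0\subset Y_k$ extends to an embedding of $S$ that makes $T$ a subword of $U_1\cdots U_k$.*

*Proof.* Suppose that an intermediate surface $S'$ has been embedded in the interior of $Y_j$ with connected complement. This holds initially for $S'=Y_0$ and $j=1$. Let $\alpha\subset S'$ be the next arc.

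By Proposition 2.3(ii), $U_{j+1}$ has a letter $t_c$ such that $c\cap Y_j$ is an arc joining two different components of $\partial Y_j$. Join the endpoints of $\alpha$ to those of $c\cap Y_j$ by disjoint arcs in $Y_j\setminus\operatorname{Int}S'$. We choose these arcs one after the other. Each joins two different boundary components of the surface remaining at that moment, so that surface stays connected.

The extended arc is the image of $c\cap Y_j$ under some $\varphi_{j+1}\in\mathcal M(Y_j)$. Then $\varphi_{j+1}(c)$ meets $S'$ exactly in $\alpha$, and a neighborhood of the rest of this curve is the required handle.

The arc of $c$ outside $Y_j$ also joins different boundary components, so it does not separate $Y_{j+1}\setminus\operatorname{Int}Y_j$. Thus the enlarged surface has connected complement in $Y_{j+1}$, and the induction continues. ∎

### 3.2 Reduction to disjoint twists

We call two pencils *numerically equivalent* if they have the same type and their 4-manifolds have the same Euler characteristic and signature. We shall use the following result.

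**Theorem 3.3** (Auroux [4, Theorem 10 and Section 5]). *Let $S$ have genus at least three and connected boundary. There are words $A_1,\dots,A_4$ of non-separating twists, each with product $t_{\partial S}$, with the following property. For any two words $F,F'$ of non-separating twists with the same product,*
$$F\cdot A_1^{n_1}A_2^{n_2}A_3^{n_3}A_4^{n_4}\sim F'\cdot A_1^{n_1+l}A_2^{n_2-l}A_3^{n_3+m}A_4^{n_4-m}$$
*for some integers $n_i,l,m$, with all exponents non-negative. The pairs $(e,\sigma)$ of the closed fibrations defined by $A_1$ and $A_2$ differ by $(10,-6)$. Those of $A_3$ and $A_4$ differ by $(-9,5)$.*

The next proposition replaces the long auxiliary word in this theorem by twists along disjoint curves. The idea of using stabilizations to put many attaching circles on one page comes from Loi and Piergallini [18] and Akbulut and Ozbagci [1].

**Proposition 3.4.** *Let $F$ and $F'$ describe numerically equivalent pencils. There are a stabilization $(S,T)$ of $Y$ and a non-separating system $e_1,\dots,e_N$ in $S$, with $N\geq1$, such that*
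$$F\cdot T\cdot E\sim F'\cdot T\cdot E,\qquad E=t_{e_1}\cdots t_{e_N}.$$
*Moreover, $T$ has a subword of $N$ twists along a non-separating system.*

*Proof.* Stabilize $Y$ to a surface $S_0$ of genus at least three with connected boundary. The curves of $F$ and $F'$ are non-zero in $H_1(S_0)$, hence non-separating, and Theorem 3.3 applies.

We claim that $l=m=0$. Since $F$ and $F'$ have the same length, $10l-9m=0$. Every non-separating twist is the first letter of a conjugate of $A_1$, so there is a word $P$ for which the product of $P\cdot F$ is a power of $t_{\partial S_0}$. The closed fibrations defined by $P\cdot F$ and $P\cdot F'$ differ by replacing $X_F$ with $X_{F'}$. By Novikov additivity these two cores have the same signature, and so do the two fibrations. Multiplying the equivalence in Theorem 3.3 by $P$ and comparing signatures gives $-6l+5m=0$. This proves the claim.

We therefore have
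$$F\cdot Q\sim F'\cdot Q,\qquad Q=t_{\gamma_1}\cdots t_{\gamma_N}, \tag{2}$$
with every $\gamma_i$ non-separating in $S_0$. Appending a letter if necessary, we assume $N\ge1$.

For $i=1,\dots,N$ in turn, we stabilize twice. The first stabilization is along an arc in $S_0$ which crosses $\gamma_i$ once. Call the new handle $h_i$ and the new curve $u_i$. The curve $a_i=t_{u_i}^{-1}(\gamma_i)$ crosses the cocore $\beta_i$ of $h_i$ once. The second stabilization is along $t_{a_i}^{-1}(\beta_i)$. Call the new handle $h_i'$ and the new curve $v_i$.

Let $e_i$ be the union of $\beta_i$ and the core of $h_i'$. It meets $a_i$ once, and $v_i=t_{a_i}^{-1}(e_i)$. The braid relation gives $t_{v_i}=t_{e_i}t_{a_i}t_{e_i}^{-1}$. Hence $t_{v_i}(e_i)=a_i$, and
$$t_{u_i}t_{v_i}(e_i)=\gamma_i.$$

The curve $e_i$ lies in $h_i\cup h_i'$. It is therefore disjoint from $e_j,u_j,v_j$ for $j\ne i$, and it meets $u_i$ once. Thus the $e_i$ form a non-separating system, and
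$$\Big(\prod_{i=1}^N t_{u_i}\cdot t_{v_i}\Big)\cdot E\ \sim\ \prod_{i=1}^N t_{u_i}\cdot t_{v_i}\cdot t_{e_i}\ \sim\ \prod_{i=1}^N t_{\gamma_i}\cdot t_{u_i}\cdot t_{v_i}. \tag{3}$$

Finally, stabilize along the cocore of each $h_i'$. The resulting curves $w_i$ are disjoint, and $w_i$ meets $e_i$ once and misses the other $e_j$. So they form a non-separating system.

Let $(S,T)$ be the total stabilization. By (3) and Lemma 2.1(1), $T\cdot E\sim Q\cdot R$ for some word $R$. The proposition now follows from (2). ∎

### 3.3 Monodromy groups of stabilizations

An oriented simple closed curve $c$ in $S$ has a tangent lift $\vec c$ to the unit tangent bundle $UT(S)$. The next proposition is needed only for double covers. Its proof uses pushing maps to generate a large group, in the spirit of Calderon and Salter [8]. Banerjee and Salter [6] study the related problem for linear systems on simply connected projective surfaces.

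**Proposition 3.5.** *Let $S$ have genus at least two and non-empty boundary. Let $F$ be a word whose curves are non-zero in $H_1(S)$ and whose tangent lifts normally generate $\pi_1(UT(S))$. Then there is a stabilization $(S',T')$ of $S$ such that the letters of $F\cdot T'$ generate a group containing the image of $\mathcal M(S)$ in $\mathcal M(S')$.*

*Proof.* We shall stabilize finitely many times. At each moment, $S'$ denotes the current surface, and $\Gamma$ denotes the group generated by $F$ and the twists recorded so far.

Stabilize first along a boundary-parallel arc. This creates a hole $\partial_1$ and a curve $p_1$ parallel to it. Then stabilize along an arc which cuts off an annulus around $\partial_1$. This creates a second hole $\partial_0$ and a curve $p_2$ enclosing both holes. No handle will be attached to $\partial_0$ before Step 4.

Let $\bar S'$ be $S'$ with $\partial_0$ capped by a disk with center $*$. We use the disk-pushing map [14, Section 4.2]
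$$\operatorname{Push}\colon\pi_1(UT(\bar S'))\to\mathcal M(S').$$
For a path $\tau$ from $*$ to a curve $c$, let $[\tau,c]$ denote $\vec c$ transported to the base vector along a lift of $\tau$. This is well defined because the fiber class is central. For a simple loop $\sigma$ through $*$ we write $[\sigma]$. If $\sigma'$ and $\sigma''$ are its push-offs to the two sides of the cap, then
$$\operatorname{Push}[\sigma]=(t_{\sigma'}t_{\sigma''}^{-1})^{\pm1}.$$

Put $G=\operatorname{Push}^{-1}(\Gamma)$. This subgroup is invariant under the action of $\Gamma$. It contains $[p]$, where $p$ is the simple loop through $*$ with push-offs $p_1$ and $p_2$.

*Step 1. Suppose that $[\sigma]\in G$ and $t_c\in\Gamma$, and that $c$ meets the simple loop $\sigma$ transversely at one point. If $\tau$ is the initial arc of $\sigma$ up to that point, then $[\tau,c]\in G$.*

We have $t_c([\sigma])=[\tau,c]^{\pm1}[\sigma]$. In $\pi_1(\bar S')$ this is the definition of a twist. It holds in the unit tangent bundle because winding numbers add under the oriented resolution of a crossing. Step 1 follows from the invariance of $G$.

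*Step 2. Let $\alpha$ be a properly embedded arc in $\bar S'$ through $*$. After further stabilizations, $\alpha$ closes up over a new handle to a loop $\sigma$ with $[\sigma]\in G$.*

Call an embedded arc from $*$ to $\partial\bar S'$ a *ray*. Any two rays $\rho,\rho'$ are joined by a sequence of rays in which consecutive ones meet only at $*$. To see this, take the last point along $\rho'$ at which it crosses $\rho$. Follow a parallel copy of $\rho$ up to this point, and then follow a parallel copy of $\rho'$. The new ray meets $\rho$ only at $*$, and it crosses $\rho'$ fewer times than $\rho$ does.

Since $p$ is non-zero in homology, some proper arc $\alpha_0$ meets $p$ only at $*$, where it crosses $p$. Choose a sequence of rays as above with $\alpha_0=\rho_0\cup\rho_1$ and $\alpha=\rho_{n-1}\cup\rho_n$. Let $\beta_i$ be the arc through $*$ formed by two parallel copies of $\rho_i$, one on each side of it. In the list
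$$\rho_0\cup\rho_1,\ \ \beta_1,\ \ \rho_1\cup\rho_2,\ \ \beta_2,\ \ \dots,\ \ \rho_{n-1}\cup\rho_n,$$
consecutive arcs meet only at $*$ and cross there.

Make the endpoints of these arcs distinct. Then stabilize along each arc in turn, after diverting it around the cap. Each arc closes up to a loop through $*$, one of whose push-offs has its twist in $\Gamma$. Starting from $[p]\in G$, Step 1 shows successively that the classes of all these loops lie in $G$.

*Step 3. For a curve $c$ of $F$ and any path $\tau$ from $*$ to $c$, we have $[\tau,c]\in G$ after further stabilizations.*

We use induction on the number $n$ of times $\tau$ crosses $c$ before its endpoint. Let $\tau_1$ be the part of $\tau$ up to its first meeting with $c$. In the surface cut along $c$, the path $\tau_1$ is homotopic to an embedded arc, by pushing its double points off over the end $*$.

Since $c$ is non-zero in homology, this arc extends to a proper arc through $*$ which meets $c$ exactly once, transversely. By Step 2 we obtain a simple loop $\sigma$ which begins with $\tau_1$, meets $c$ only at the end of $\tau_1$, and satisfies $[\sigma]\in G$.

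If $n=0$, we apply Step 1. Otherwise $\sigma^{-1}\tau$ is homotopic to a path with $n-1$ crossings, and
$$[\tau,c]=[\sigma]\,[\sigma^{-1}\tau,c]\,[\sigma]^{-1}.$$
This completes the induction.

*Step 4. Conclusion.*

Let $\gamma$ run through finitely many non-separating curves whose twists generate $\mathcal M(S)$. For each of them, choose a simple loop through $*$ with push-offs $\gamma$ and $\gamma'$. By hypothesis, its class is a finite product of elements $[\tau,c]^{\pm1}$ with $c$ a curve of $F$. By Step 3 we may assume that
$$\xi=t_{\gamma'}t_\gamma^{-1}\in\Gamma$$
for all these $\gamma$ simultaneously.

The curves $\partial_0,\gamma,\gamma'$ bound a pair of pants with connected complement. For each $\gamma$, stabilize along an arc which starts on $\partial_0$, crosses $\gamma'$ once, and misses $\gamma$. The recorded twist $\eta\in\Gamma$ commutes with $t_\gamma$ and satisfies the braid relation with $t_{\gamma'}$. Hence
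$$t_\gamma=(\xi\eta\xi)^{-1}(\eta\xi\eta)\in\Gamma.\qquad∎$$

## 4. Stabilization theorems

In this section we prove the two main theorems and apply them to projective surfaces and to symplectic 4-manifolds.

### 4.1 One fiber sum

**Definition 4.1.** A Lefschetz fibration is *$N$-universal* if its monodromy group is the whole mapping class group of the closed fiber, and some monodromy word has a subword of $N$ twists along a non-separating system.

A universal fibration in the sense of [12] has the Humphries generators among the letters of a monodromy word. Every second curve of the Humphries chain gives a non-separating system, so a universal fibration of genus $g$ is $g$-universal. By Lemma 2.1(4), a fiber sum with an $N$-universal fibration does not depend on the gluing map.

Here is our first main theorem.

**Theorem 4.2.** *Let $f$ and $f'$ be numerically equivalent pencils. There are integers $N$ and $k_0$ with the following property. Let $f_k$ and $f_k'$ be obtained from $f$ and $f'$ by the same sequence of $k\ge k_0$ doublings. Then*
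$$\hat f_k\,\#\,f_0\ \cong\ \hat f_k'\,\#\,f_0$$
*for every $N$-universal fibration $f_0$ of the same genus as $f_k$. In particular, this holds for every universal fibration of that genus.*

*Proof.* Take $(S,T)$, $E$, and $N$ from Proposition 3.4, and let $k_0$ be the length of $T$ plus one. The genus of $f_k$ exceeds $2^k>N$, so universal fibrations of that genus are $N$-universal. Let $H$ be a monodromy word of $f_0$. All words below are read in $\mathcal M(\Sigma)$.

We first show that twisting does not change the Hurwitz class of $U_1\cdots U_k\cdot H$. By Lemma 2.1(2), we can move $H$ to the position just after $U_j$. Let $t$ be the twist along a non-separating curve in $Y_{j-1}$. By Lemma 2.1(4) and (1), $H\sim t\cdot R$ for some $R$. Since $t$ commutes with the product of $U_j$, Lemma 2.1(3) gives
$$U_j\cdot H\sim U_j\cdot t\cdot R\sim t^{\pm1}(U_j)\cdot t\cdot R\sim t^{\pm1}(U_j)\cdot H.$$
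Such twists generate $\mathcal M(Y_{j-1})$, which proves the assertion.

By Proposition 3.2 we may therefore assume that $S\subset\Sigma$ and that $T$ is a subword of $U_1\cdots U_k$. The curves $e_i$ form a non-separating system in $\Sigma$. By Lemma 2.1(4) we may also assume that $E$ is a subword of $H$.

Then $U_1\cdots U_k\cdot H\sim T\cdot E\cdot R'$ for some word $R'$. Proposition 3.4 gives
$$F\cdot U_1\cdots U_k\cdot H\sim F\cdot T\cdot E\cdot R'\sim F'\cdot T\cdot E\cdot R'\sim F'\cdot U_1\cdots U_k\cdot H.\qquad∎$$

**Example 4.3.** A generic pencil of bidegree $(3,n)$ on $\mathbb{CP}^1\times\mathbb{CP}^1$, with $n\ge3$, has genus $g=2n-2$. It gives a fibration on $\mathbb{CP}^2\#(3g+7)\overline{\mathbb{CP}}{}^2$. We claim that this fibration is $g$-universal.

Crétois and Lang [10, Theorem 1] proved that an ample system on a smooth complete toric surface has surjective monodromy if its general curve is not hyperelliptic and its adjoint bundle has no non-trivial root. Here the adjoint bundle has bidegree $(1,n-2)$, so it is very ample and primitive. By Zariski's theorem, a generic pencil has the same monodromy group as the whole system.

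The system contains a nodal union of $3+n$ rulings. The nodes outside a spanning tree of its dual graph give a non-separating system of $g$ vanishing cycles. These occur in one monodromy word for a generic pencil passing near this curve.

### 4.2 Double covers

**Definition 4.4.** A pencil on $X$ with fiber $D$ is *primitive* if $X$ is simply connected and the homomorphism
$$H_2(X;\mathbb Z)\to\mathbb Z^2,\qquad A\mapsto(c_1(A),\,D\cdot A)$$
is surjective.

The following is our second main theorem.

**Theorem 4.5.** *Let $X$ and $X'$ carry numerically equivalent primitive pencils with fibers $D$ and $D'$. For all sufficiently large $k$, the double cover of $X$ branched along $D^{(k)}$ is orientation-preservingly diffeomorphic to the double cover of $X'$ branched along $D'^{(k)}$.*

*Proof.* Let $c_1',\dots,c_n'$ be the curves of $F$. We first show that their tangent lifts normally generate $\pi_1(UT(Y))$.

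The group $\pi_1(X_F)$ is a quotient of $\pi_1(Y)$, and hence of the fundamental group of the circle bundle $\partial X_F$. So the meridian of $D$ is central in it. Since $X$ is simply connected, $\pi_1(X_F)$ is cyclic, and it equals
$$H_1(X\setminus D)=\mathbb Z/(D\cdot H_2(X))=0.$$
The quotient of $\pi_1(UT(Y))$ by the tangent lifts is therefore generated by the fiber class.

Choose $A$ with $D\cdot A=0$ and $c_1(A)=1$. It comes from $H_2(X_F)$, that is, from a relation $\sum n_i[c_i']=0$ in $H_1(Y)$. Up to sign, $c_1(A)=\sum n_iw(c_i')$, where $w$ is the winding number for a framing of $Y$ (see [13, Section 3]). Hence the corresponding sum of tangent lifts is $\pm$ the fiber class in $H_1(UT(Y))$, and the quotient is trivial.

The same holds for $F'$. This property is preserved by stabilization, since each step adds one generator and one relator eliminating it.

Take $(S,T)$ and $E$ from Proposition 3.4. Apply Proposition 3.5 to $F\cdot T$. Then apply it again, on the resulting surface, to $F'$ followed by all recorded twists. We obtain a stabilization of $Y$ with word $T\cdot T'$, such that the groups generated by $F\cdot T\cdot T'$ and by $F'\cdot T\cdot T'$ both contain the image of $\mathcal M(S)$.

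For every large $k$, Proposition 3.2 gives a sequence of $k$ full doublings for which $T\cdot T'$ is a subword of $U=U_1\cdots U_k$. Put $W=F\cdot U$ and $W'=F'\cdot U$, read in $\mathcal M(\Sigma)$.

Let $H$ be either $W$ or $W'$. Its product is trivial, and its letters generate a group containing the image of $\mathcal M(S)$. By the last assertion of Proposition 3.4, it has a subword of $N$ twists along a non-separating system in $S$. By Lemma 2.1(4), it is equivalent to a word having $E$ as a subword. As in the proof of Theorem 4.2, we get $W\cdot H\sim W'\cdot H$.

Using both choices of $H$, together with Lemma 2.1(2), we obtain
$$W\cdot W\sim W'\cdot W\sim W\cdot W'\sim W'\cdot W'.$$

The word $W\cdot W$ describes the pull-back of $\hat f_k$ by a double covering $S^2\to S^2$ branched at two regular values. Its total space is the minimal resolution of the double cover of $X$ branched along two fibers of $f_k$. The singularities of that cover are ordinary double points over the base points.

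The resolution and the smoothing of an ordinary double point are diffeomorphic relative to the boundary [2]. The total space is therefore the double cover of $X$ branched along $D^{(k+1)}$, which is unique because $X$ is simply connected. The same applies to $W'\cdot W'$ and $X'$. ∎

Applying Theorem 4.5 to generic pencils of hyperplane sections, we obtain the following.

**Corollary 4.6.** *Let $X$ and $X'$ be simply connected smooth projective surfaces with very ample classes $L$ and $L'$ of sectional genus at least two. Suppose that the numbers $(K^2,c_2,K\cdot L,L^2)$ agree, and that each of the pairs $\{K_X,L\}$ and $\{K_{X'},L'\}$ is part of a basis of integral second cohomology. Then, for all large $k$, the double covers branched along smooth curves in $|2^kL|$ and $|2^kL'|$ are diffeomorphic.*

**Example 4.7.** Take any two simply connected surfaces with ample canonical class and equal Chern numbers. Blow up two points on each, and put $L=nK_0-E_1-2E_2$, where $K_0$ is the pulled-back canonical class and $n$ is large. The classes $E_1$ and $E_2$ map to $(1,1)$ and $(1,2)$ in Definition 4.4, so Corollary 4.6 applies. If the original canonical classes have different divisibilities, the two blown-up surfaces are not diffeomorphic [15]. Their double covers nevertheless are.

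### 4.3 Symplectic 4-manifolds

**Corollary 4.8.** *Let $X$ and $X'$ be closed connected symplectic 4-manifolds with $e(X)+\sigma(X)=e(X')+\sigma(X')$.*

1. *For infinitely many even $g$, there are Lefschetz fibrations of genus $g$ on blow-ups of $X$ and $X'$ which become isomorphic after one fiber sum with any universal fibration of genus $g$. They also become isomorphic after one fiber sum with the fibration on $\mathbb{CP}^2\#(3g+7)\overline{\mathbb{CP}}{}^2$ of Example 4.3.*
2. *If $X$ and $X'$ are simply connected, then suitable blow-ups of them have diffeomorphic double covers, each branched along a smooth fiber of a Lefschetz pencil.*

*Proof.* After blowing up, we may assume that $e$ and $\sigma$ agree. After perturbing and rescaling, we may assume that both forms are integral.

By Donaldson [11], for every large $d$ there is a pencil on $X$ with $b=d^2[\omega]^2$ base points and genus $g=b/2+O(d)$. The same holds for $X'$. Choose the two degrees divisible by $3$ and tending to infinity, with $b'/b\to1$. One full doubling preserves these asymptotics, so we may assume that all vanishing cycles are non-separating.

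On $X$, blow up all but $m_1$ base points and double. Then blow up all but $m_2$ base points and double again. Finally blow up all but two base points. The resulting pencil has genus
$$4g+2m_1+m_2-3,$$
and the total space of its fibration has Euler characteristic
$$e(X)+b+3m_1+3m_2.$$
Take $m_1=m_2=\lfloor b/2\rfloor$, and perform the same steps on $X'$ with
$$m_1'=m_1+4(g-g')-\frac{b-b'}3,\qquad m_2'=m_2-4(g-g')+\frac{2(b-b')}3.$$
These integers are $b/2+o(b)$, so they are allowed for large $b$. With these choices the genera and the Euler characteristics agree. Since $e+\sigma$ is unchanged by blowing up, the signatures agree too. The two pencils are thus numerically equivalent.

Assertion (1) now follows from Theorem 4.2 and Example 4.3. To make the final genus even, we leave exactly three base points before the last doubling.

For (2), an exceptional sphere from the last round of blow-ups has $(c_1(A),D\cdot A)=(1,1)$, and one from the preceding round has $(1,2)$. Both pencils are therefore primitive, and Theorem 4.5 applies. ∎

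## 5. Variations and problems

In this section we comment on the scope of the results.

We have stated the theorems in the smooth category. A Lefschetz fibration of genus at least two determines a deformation class of symplectic forms [16, Section 10.2], and doubling is compatible with the symplectic structure of a pencil [5, 21]. Theorem 4.2 may thus be read as a statement about symplectic sums.

Our method reduces the number of summands to one by raising the genus. It gives no bound on the number of summands when the genus is held fixed, and it gives no explicit value of $k_0$.

**Problem 5.1.** For a fixed genus and a fixed universal fibration, decide whether the number of summands in the stable classification over the sphere can be bounded uniformly.

Primitivity was used in Theorem 4.5 to make the monodromy group contain a full mapping class group. If $c_1$ is a multiple of $[D]$, the monodromy preserves a framing, and Proposition 3.5 does not apply. This case includes pluricanonical polarizations.

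**Problem 5.2.** Extend Theorem 4.5 to pencils which preserve a framing or a higher spin structure.

Corollary 4.6 produces many diffeomorphic pairs of simply connected surfaces of general type. The diffeomorphisms are not obtained from complex deformations, and we have not determined whether such deformations exist.

**Problem 5.3.** Decide when the double covers in Corollary 4.6 are deformation equivalent.
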